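\documentclass[12pt,aps,prl,preprint,tightenlines,onecolumn,amsmath,amssymb]{revtex4-1}
\def\eq{\begin{equation}}
\def\en{\end{equation}}
\def\A{\mathcal{A}}
\def\Hs{\mathcal{H}}
\def\vac{\mathrm{vac}}
\begin{document}

\title{A spectral lower bound on boundary entropy\\
for all compact 1+1d quantum critical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary entropy of a compact unitary 1+1d quantum critical system is shown to satisfy
$s\ge -42-11c-\frac54\sum_k\ln(4c/\Delta_k)$, where the sum runs over the distinct nonzero
bulk scaling dimensions below the central charge $c$. No condition is placed on the size of
the gap, no operator product coefficient enters, and the boundary need not be critical.
The main step is a proof that the same dimensions bound all the operator product
coefficients of the bulk theory.
\end{abstract}
\maketitle

At long distances a critical quantum wire is a 2d conformal field theory, the bulk CFT.
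An end of the wire is a boundary condition on this theory. After folding, so is an impurity
or a junction of several wires. We consider bosonic unitary bulk CFT's whose left and right
central charges both equal $c$. We take them to be compact: the vacuum is unique, the
spectrum is discrete, and the torus partition function converges.

A boundary contributes a term $s(\beta)$ to the entropy at inverse temperature $\beta$,
which is what remains after the extensive part is removed. For a conformal boundary
condition $s=\ln g$ is the constant introduced by Affleck and Ludwig\cite{AL}. For a local
unitary boundary condition with canonical ultraviolet behavior, $s$ is a non-increasing
function of $\beta$\cite{FK1}. Since $s$ is a difference of entropies it can be negative,
and one wants to know which properties of the bulk limit how negative it can be\cite{FK2}.

Two kinds of answer are known. The first uses the bulk spectrum. Friedan, Konechny and
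Schmidt-Colinet\cite{FKS1} bounded $g$ from below when every spin-zero primary other than
the identity has dimension above $(c-1)/12$. They showed that their method gives nothing
for a smaller gap, and left the removal of this restriction as their main open problem.
Their bound has been improved, and made sharp for the Monster and $(E_8)_1$
theories\cite{FKS2,CMW}. Correlation functions have also been added to the numerical
bootstrap\cite{MR}. These results concern critical boundaries and need assumptions on the
spectrum.

The second kind of answer is due to Kusuki\cite{Kusuki}, who proved for every compact bulk
theory and every temperature that
\eq
s\ge -I^{(3)}(1/2)-1.27\,c\,.
\label{eq:kusuki}
\en
Here $I^{(3)}(1/2)$ is the third R\'enyi mutual information of two intervals in the bulk
vacuum, at cross ratio $1/2$. It is computed by a genus two partition function, so it
involves all the operator product coefficients. It is finite in each theory, but bounding
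it uniformly over a family of theories was left open in \cite{Kusuki}. Thus
(\ref{eq:kusuki}) does not say whether $s$ can be arbitrarily negative among theories with
a given spectrum.

Here we prove that it cannot. Let $0<\Delta_1<\Delta_2<\cdots$ be the \emph{distinct}
nonzero scaling dimensions of the bulk fields, of any spin, primary or not, and let $N$ of
them be smaller than $c$. Then
\eq
s\;\ge\; -42-11\,c-\frac54\sum_{k=1}^{N}\ln\frac{4c}{\Delta_k}\,.
\label{eq:main}
\en
This holds for every unitary conformal boundary condition, and at every temperature along
every boundary flow to which \cite{FK1} applies. The bound uses finitely many numbers, and
does not use the multiplicities. We also deduce a bound that depends only on $c$, on
$\Delta_1$, and on the number of primaries below $(c-1)/12+\epsilon$. Fields under the
threshold of \cite{FKS1} are therefore allowed, and each one costs a bounded amount of
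entropy. The gain is in generality. In a solved theory, (\ref{eq:kusuki}) or the bootstrap
bounds will usually be numerically much stronger than (\ref{eq:main}).

For a junction, (\ref{eq:main}) limits the residual entropy in terms of the low-lying
finite-size levels of the wires. For a brane, whose tension is proportional to $g$, it says
that the tension cannot go to zero without a signal in the closed string spectrum. If
$g\to0$ in a family with fixed $c$ and with $\Delta_1$ bounded away from zero, then $N$
grows at least as fast as a multiple of $\ln(1/g)$.

Let $H=L_0+\bar L_0$ act on the bulk Hilbert space $\Hs$, with vacuum $|0\rangle$. We take
two standard properties as part of the definition of the bulk CFT. The first is
\emph{sewing}\cite{Segal}. A surface with disjoint parametrized boundary circles defines a
bounded multilinear form on $\Hs$, compatible with gluing and with reflection.
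Reparametrizations of the circles act unitarily, and Weyl transformations act by the
anomaly. We normalize amplitudes on the sphere by $\langle1\rangle=1$.

The second property is \emph{locality}. Each arc $I$ of the circle has a von Neumann algebra
$\A(I)$ of bounded operators supported in $I$, and reparametrizations act covariantly on
these algebras. The vacuum is cyclic and separating for $\A(I)$, and any operator that
commutes with $\A(I)$ is supported in the complementary arc\cite{BGL}. An operator in
$\A(I)$ can be inserted along an arc drawn on a surface, and the amplitude does not depend
on how the arc is completed to a cutting circle. For products of fields, this is the
statement that correlation functions are independent of the time slicing. The local algebras
are an input that \cite{FKS1,Kusuki} did not need.

If a disk $D$ is the image of $|z|<1$ under a M\"obius map, we write $rD$ for the image of
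$|z|<r$. Placing a state $\psi$ in $rD$ is the same as placing $r^H\psi$ in $D$. Another
choice of M\"obius map onto $D$ changes the states by a unitary operator. Hence a state
placed in any round subdisk of $D$ is equivalent to a state in $D$ of no larger norm.

The map $R(z)=(z+3i)/(1+iz)$ has order three. It permutes the unit disk $D_0$ and the
half-planes $D_\pm=R^{\pm1}(D_0)=\{\pm\,\mathrm{Im}\,z>1\}$. The disk $rD_\pm$ has the
diameter
\eq
\pm\, i\left[\frac{3-r}{1+r}\,,\;\frac{3+r}{1-r}\right].
\label{eq:diam}
\en
For states of finite energy, let $C(\psi_0,\psi_+,\psi_-)$ be the sphere amplitude with
$\psi_0,\psi_\pm$ placed in $D_0,D_\pm$. This three-point function is cyclically symmetric.
Fix the numbers
$$
\Lambda=2^{10},\qquad \rho=\frac{1}{\sqrt2\,\Lambda},\qquad
\sigma=\frac{\rho^2}{2}=2^{-22},
$$
and let $M$ be the supremum of $|C(\rho^H\psi_0,\rho^H\psi_+,\rho^H\psi_-)|$ over unit
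vectors. We will prove the two inequalities
\begin{align}
M&\le 2^{\,60+29c/4}\,P^{5/4},\qquad P=\prod_{k=1}^N\frac{4c}{\Delta_k}\,,
\label{eq:M}\\
s&\ge-\ln M-\frac{16}{3}\,c\,.
\label{eq:sM}
\end{align}
They imply (\ref{eq:main}), because $60\ln2<42$ and $\frac{29}{4}\ln2+\frac{16}{3}<11$.

Inequality (\ref{eq:sM}) is Kusuki's argument\cite{Kusuki} adapted to our disks. The new
result is (\ref{eq:M}), and the idea is as follows. Any state resembles the vacuum on a short
enough interval. It then has a large overlap with a state made from the vacuum by a bounded
operator supported outside the interval, as in Uhlmann's theorem\cite{Uhlmann}. The
three-point functions of such an operator are bounded by a power of the length of the
interval. We obtain this power from the relation between flow lines and Dirichlet integrals
found by Viklund and Wang\cite{VW}. How short the interval must be depends on $M$ itself,
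but only through a small power of $M$ once a linear functional has removed the light
dimensions. A similar use of eigenvalues gives the convergence bounds of Szehr, Reeb and
Wolf for Markov chains\cite{SRW}. The outcome is an inequality with the three-point function
on both sides, which can be solved.

The first step is the estimate for bounded operators. Let $\psi_\pm$ be unit vectors of
finite energy, and define vectors $\tilde\chi$ and $\chi$ by
\eq
\langle\tilde\chi|\psi\rangle=C(\rho^H\psi,\psi_+,\psi_-)\,,\qquad
\chi=(\rho/2)^H\tilde\chi\,,
\label{eq:chi}
\en
so that $\langle\chi|\psi\rangle=C(\sigma^H\psi,\psi_+,\psi_-)$. For $0<\ell<1$ let $I_\ell$
be the arc of points $ie^{i\phi}$ with $|\phi|\le\pi-\ell$. We claim that
\eq
|\langle\chi|U|0\rangle|\le(5/\ell)^{c/3}\,\|U\|\,,\qquad \forall\,U\in\A(I_\ell)\,.
\label{eq:cut}
\en
The left side is the amplitude with $\psi_\pm$ in $D_\pm$ and with $U$ inserted on the small
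arc $\sigma I_\ell$. We will extend this arc to a curve separating $D_+$ from $D_-$ and cut
along the curve.

Traversed clockwise, the arc has tangent angle $\phi$. Averaging the periodic sawtooth
function $\phi$ over a window of width $2\ell$ gives the function
$$
\sum_{n\ge1}h_n\sin n\phi\,,\qquad h_n=\frac{2(-1)^{n+1}}{n}\,\frac{\sin n\ell}{n\ell}\,,
$$
on the circle $|z|=\sigma$, which still equals $\phi$ on the arc. Extend it to a continuous
function $\vartheta(z)$ that is harmonic in $|z|<\sigma$ and in $\sigma<|z|<1/2$, and zero
for $|z|\ge1/2$. Comparison with an integral gives
$\sum_n n^{-1}\min(1,(n\ell)^{-2})\le\frac32+\ln(1/\ell)$, so
\eq
\int|\nabla\vartheta|^2=\pi\sum_{n\ge1}nh_n^2\,\bigl[1+\coth(21\,n\ln2)\bigr]
\le8\pi\Bigl(\frac32+\ln\frac1\ell\Bigr)+10^{-9}<8\pi\ln\frac5\ell\,.
\label{eq:dirichlet}
\en
The last inequality is strict. We can therefore smooth $\vartheta$ while keeping the bound
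$8\pi\ln(5/\ell)$, the support, the values on the arc, and the oddness under $z\to-\bar z$.

The half-planes $D_\pm$ touch at infinity, so we put the states $r^{-H}\psi_\pm$ in $rD_\pm$
instead and let $r\to1$ at the end. The region between the disks $rD_\pm$ is a straight
cylinder in the coordinate
$$
w=\kappa\arctan(z/\kappa)\,,\qquad w\sim w+\pi\kappa\,,\qquad
\kappa^2=\frac{9-r^2}{1-r^2}\,.
$$
In this coordinate the tangent angle of the arc is $\phi+\arg(dw/dz)$, so we add to
$\vartheta$ the odd function $\arg(dw/dz)$ times a fixed radial cutoff. As $r\to1$, $w$ tends
to $z$ uniformly on $D_0$. Hence $\int|\nabla\vartheta|^2<8\pi\ln(5/\ell)$ still holds for
$r$ near $1$.

Consider the unit vector field $e^{i\vartheta}$ on the $w$-plane, equal to $1$ outside the
support of $\vartheta$. It is tangent to the arc, so the arc lies on one flow line $\gamma$.
The field has no zeros, so by the Poincar\'e--Bendixson theorem $\gamma$ is simple and is
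unbounded in both directions. It therefore begins and ends with horizontal rays. These have
the same height because $\vartheta$ is odd. On the cylinder, $\gamma$ closes into a smooth
curve that divides the cylinder into two annuli.

Let $F_\pm(w)$ map these annuli conformally onto straight cylinders of circumference $2\pi$
and heights $\tau_\pm$. Let $\tau$ be the height of the whole cylinder, scaled to the same
circumference. The Gr\"otzsch inequality gives $\tau_++\tau_-\le\tau$. A straight cylinder is
flat and has geodesic boundaries, so the anomaly formula\cite{Polyakov,Alvarez} has no
curvature terms. Up to unitary reparametrizations at their ends, the two annuli are
represented by the operators
\eq
\exp\Bigl(\frac{c}{24\pi}\int\bigl|\nabla\ln|F_\pm'|\bigr|^2\Bigr)\;
e^{-\tau_\pm(H-c/12)}\,.
\label{eq:anomaly}
\en
By locality, the amplitude is a matrix element of the product of these two operators, with an
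operator of norm $\|U\|$ between them. The normalization $\langle1\rangle=1$ divides it by
$e^{c\tau/12}$, which is at least $e^{c(\tau_++\tau_-)/12}$. Only the anomaly factors remain
to be estimated.

By the Cauchy--Riemann equations, $\ln|F_\pm'|$ has the same Dirichlet integral as the
harmonic function $-\arg F_\pm'$. We choose the branch that vanishes on the straight rim of
the annulus. On $\gamma$ it equals $\vartheta$ up to a constant multiple of $2\pi$. To fix the
constant, take a vertical segment from the rim to $\gamma$, far from the support of
$\vartheta$. Its image is a simple arc that meets both rims of a straight cylinder at right
angles, and such an arc has total turning zero. So the constant is zero, and $-\arg F'_\pm$
has the same boundary values as $\vartheta$. Harmonic functions minimize the Dirichlet
integral, so the product of the two anomaly factors is at most
$\exp(\frac{c}{24\pi}\int|\nabla\vartheta|^2)\le(5/\ell)^{c/3}$. Since
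$\|r^{-H}\psi_\pm\|\to1$, this proves (\ref{eq:cut}).

The second step turns (\ref{eq:cut}) into a bound on the norm of $\chi$,
\eq
\|\chi\|^5\le16\,(16/\rho)^c\,P^{5/2}\,M\,\|\tilde\chi\|^2\,.
\label{eq:norm}
\en
We may assume $\chi\ne0$. Put $\hat\chi=\chi/\|\chi\|$ and
$G=M\|\tilde\chi\|^2/\|\chi\|^2\ge1$. Map the unit disk onto the lower half-plane, sending
$0$ to $-3i$ and $-i$ to $0$, so that $\Hs$ becomes the space of states on the real axis. Let
$J=[-\rho/2,\rho/2]$, and let $V_t$ be the unitary operator of the dilation $x\to e^{-t}x$ of
the axis. It fixes $|0\rangle$. For $t\ge0$ define states on $\A(J)$ by
$$
\omega_t(A)=\langle\hat\chi|V_tAV_t^{-1}|\hat\chi\rangle\,,\qquad
\omega_\vac(A)=\langle0|A|0\rangle\,.
$$

We compute $\omega_t(A)$ by radial quantization around the origin. The disk $\rho D_0$ with
$A$ inserted on $J$ prepares a state $\psi_A$, with
$\langle0|\psi_A\rangle=\omega_\vac(A)$. The squared norm of $\psi_A$ is the sphere amplitude
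with $A$ on $J$ and with the mirror image of $A$ on $|x|\ge2\rho$. Cut along the real axis,
this is the vacuum expectation value of a product of two operators of norm $\|A\|$. So
$\|\psi_A\|\le\|A\|$. The dilated operator $V_tAV_t^{-1}$ prepares $e^{-tH}\psi_A$.

By (\ref{eq:chi}), placing $\chi$ in the lower half-plane is the same as placing $\tilde\chi$
in the disk with diameter $-3i\,[\frac{2-\rho}{2+\rho},\frac{2+\rho}{2-\rho}]$. By
(\ref{eq:diam}) this disk lies in $\rho D_-$, and its mirror image lies in $\rho D_+$. The
definition of $M$ then shows that the exterior of $\rho D_0$ prepares a state $\Phi$ with
\eq
\omega_t(A)=\langle\Phi|e^{-tH}|\psi_A\rangle\,,\qquad
\langle\Phi|0\rangle=1\,,\qquad\|\Phi\|\le G\,.
\label{eq:radial}
\en

Now we apply a linear functional in $t$ that removes the light dimensions. Let
$u_k=\Delta_k/c<1$, and define $t_0>0$ by $e^{ct_0}=2G\prod_{k=1}^Nu_k^{-1}$. Set
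$t_j=t_0+j/c$ and define real coefficients $q_j$ by
\eq
Q(\Delta)=e^{-t_0\Delta}\prod_{k=1}^N\frac{e^{-\Delta/c}-e^{-u_k}}{1-e^{-u_k}}
=\sum_{j=0}^Nq_j\,e^{-t_j\Delta}\,.
\label{eq:Q}
\en
Then $Q(0)=1$, and $Q(\Delta_k)=0$ for $k\le N$. For $\Delta\ge c$ the $k$th factor has
modulus at most $1/(e^{u_k}-1)\le1/u_k$, so $|Q(\Delta)|\le1/(2G)$. The vacuum is unique, so
$Q(H)$ differs from $|0\rangle\langle0|$ by an operator of norm at most $1/(2G)$. Equation
(\ref{eq:radial}) gives
\eq
\Bigl|\sum_jq_j\,\omega_{t_j}(A)-\omega_\vac(A)\Bigr|\le\frac12\|A\|\,.
\label{eq:filter}
\en

Consider the positive functional $\nu=\sum_j|q_j|\,\omega_{t_j}$. For $0\le A\le1$, inequality
(\ref{eq:filter}) implies $\omega_\vac(A)-\nu(A)\le\frac12$, so
$$
\|\nu-\omega_\vac\|=\sup_{0\le A\le1}(\nu-\omega_\vac)(1-2A)\le\nu(1)\,.
$$
We use the following theorem of Araki\cite{Araki}. If $|0\rangle$ is cyclic and separating for
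a von Neumann algebra, then every positive normal functional on the algebra has the form
$\nu(A)=\langle\xi|A|\xi\rangle$ for a vector $\xi$ with
$\|\xi-|0\rangle\|^2\le\|\nu-\omega_\vac\|$. In our case $\|\xi\|^2=\nu(1)$, so
$\mathrm{Re}\,\langle\xi|0\rangle\ge\frac12$.

The map $A\xi\mapsto\bigoplus_j|q_j|^{1/2}AV_{t_j}^{-1}\hat\chi$, for $A\in\A(J)$, is
isometric. Extend it by continuity, and by zero on the orthogonal complement of $\A(J)\xi$.
Its components $W_j$ commute with $\A(J)$, have norm at most $1$, and satisfy
$\xi=\sum_j|q_j|^{1/2}W_j^\dagger V_{t_j}^{-1}\hat\chi$. Therefore
$$
\frac12\le\sum_j|q_j|^{1/2}\,|\langle\hat\chi|U_j|0\rangle|\,,\qquad
U_j=V_{t_j}W_jV_{t_j}^{-1}\,.
$$
The operator $U_j$ commutes with $\A(e^{-t_j}J)$, so it is supported in the complementary
arc. On the unit circle this arc is $I_\ell$, with
$\ell=2\arctan(\rho e^{-t_j}/6)\ge\frac5{16}\rho e^{-t_j}$. We can now use (\ref{eq:cut}),
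obtaining
\eq
\|\chi\|\le2\,(16/\rho)^{c/3}\sum_j|q_j|^{1/2}e^{ct_j/3}\,.
\label{eq:almost}
\en
To estimate the sum, expand the product in (\ref{eq:Q}) and use the subadditivity of the
square root:
$$
\sum_j|q_j|^{1/2}e^{ct_j/3}\le e^{ct_0/3}\prod_{k=1}^N\frac{e^{1/3}+1}{(1-e^{-u_k})^{1/2}}
\le(2G)^{1/3}P^{5/6}\,.
$$
The last inequality follows from $1-e^{-u}\ge(1-e^{-1})u$ on $[0,1]$ and from
$(e^{1/3}+1)(1-e^{-1})^{-1/2}<3.1<4^{5/6}$. Substituting in (\ref{eq:almost}) and cubing
gives (\ref{eq:norm}).

The third step solves for the three-point function. Let $\Hs_n$ be the subspace on which
$n\le H<n+1$, for $n=0,1,\ldots$. Let $\mu$ be the smallest number such that
$$
|C(\psi_0,\psi_+,\psi_-)|\le\mu\,\Lambda^{l+m+n}
$$
for all $l,m,n$ and all unit vectors $\psi_0\in\Hs_l$, $\psi_+\in\Hs_m$, $\psi_-\in\Hs_n$.
It is finite, because the disks $\Lambda^{-1}D_0$, $\Lambda^{-1}D_\pm$ have disjoint closures
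and so define a bounded form. We need no estimate of that form. If a unit vector has
components $\psi^{(n)}\in\Hs_n$, then
$\sum_n\Lambda^n\|\rho^H\psi^{(n)}\|\le\sum_n2^{-n/2}\|\psi^{(n)}\|\le\sqrt2$. Hence
$$
M\le2^{3/2}\mu\,,\qquad\|\tilde\chi\|\le\sqrt2\,\mu\,\Lambda^{m+n}\,,
$$
where $\tilde\chi$ is built from unit vectors $\psi_+\in\Hs_m$ and $\psi_-\in\Hs_n$. For a
unit vector $\psi_0\in\Hs_l$ we have
$|C(\psi_0,\psi_+,\psi_-)|\le\sigma^{-l-1}\|\chi\|$. Since
$\sigma^{-5}=\Lambda^{11}=2^{110}$, inequality (\ref{eq:norm}) gives
$$
|C(\psi_0,\psi_+,\psi_-)|^5\le2^{117}\,(16/\rho)^c\,P^{5/2}\,\mu^3\,\Lambda^{11l+2m+2n}\,.
$$
By cyclic symmetry it is enough to consider $l\le m,n$, and then
$11l+2m+2n\le5(l+m+n)$. So $\mu^5\le2^{117}(16/\rho)^cP^{5/2}\mu^3$. Dividing by $\mu^3$,
$$
M^2\le8\mu^2\le2^{120}\,(16/\rho)^c\,P^{5/2}\,.
$$
This is (\ref{eq:M}), because $16/\rho=2^{29/2}$.

The boundary enters only in the last step, where we follow \cite{Kusuki}. A segment of length
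$L$ with the same boundary condition at both ends has the partition function
$$
Z=\langle B_\beta|e^{-2y(H-c/12)}|B_\beta\rangle\,,\qquad y=\pi L/\beta\,.
$$
The boundary state $|B_\beta\rangle$ is rotation invariant, and
$s=(1-\beta\partial_\beta)\ln\langle0|B_\beta\rangle$\cite{FK2}. Let $\Psi$ be the unit vector
along $e^{-yH}|B_\beta\rangle$, and put
\eq
E=\langle\Psi|H|\Psi\rangle\,,\qquad
a=\langle0|\Psi\rangle=e^{yc/12}Z^{-1/2}\langle0|B_\beta\rangle\,.
\label{eq:a}
\en
In the coordinate $\zeta=\rho/z$, the complement of $\rho D_0$ is the unit disk. The disks
$\rho D_\pm$ become two holes inside $|\zeta|<\rho$, of radius $4\rho^2/(9-\rho^2)$, which are
exchanged by $\zeta\to\bar\zeta$. Sew the half-cylinder that prepares $\langle\Psi|$ to the
unit circle. Put a state $v$ in one hole and the mirror image of a state $v'$ in the other,
and call the amplitude $(v',v)$. The reflection reverses euclidean time along the boundary,
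so unitarity makes this a positive hermitian form. We have $(0,0)=a$, and $(v,v)\le M$ for a
unit vector $v$. Hence $|(0,v)|^2\le aM$.

The hole containing $v$ is the image of a disk $|\zeta|<e^{-d}$ under an automorphism of the
unit disk. Let $\alpha$ be the image of $0$, and let $Y$ be the unitary operator of the
automorphism. Then $(0,v)=\langle\Psi|Ye^{-dH}|v\rangle$. The operator $YHY^\dagger$ equals
$\lambda H$, with $\lambda=(1+|\alpha|^2)/(1-|\alpha|^2)$, plus terms in $L_{\pm1}$ and
$\bar L_{\pm1}$ whose expectation values in $\Psi$ vanish. We choose $v=Y^\dagger\Psi$.
Jensen's inequality then gives $(0,v)\ge e^{-d\lambda E}$. The radius of the hole is at most
$e^{-d}$, so $d<\ln(9/(4\rho^2))<15.4$. Also $|\alpha|<\rho$, so $d\lambda<16$. Thus $a>0$ and
\eq
\ln a\ge-\ln M-32E\,.
\label{eq:lna}
\en

Take the logarithm of the formula for $a$ in (\ref{eq:a}) and apply $1-\beta\,d/d\beta$ at
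fixed $y$. Using $L\,\partial_L\ln Z=-2y(E-c/12)$, we find
$$
s+\beta\frac{d\ln a}{d\beta}=\ln a+yE+\frac S2-\frac{yc}{6}\,,
$$
where $S\ge0$ is the total entropy of the segment. At $y=32$, the right side is at least
$-\ln M-16c/3$, by (\ref{eq:lna}). For a conformal boundary $a$ is constant, and
(\ref{eq:sM}) follows. For a non-critical boundary, suppose that (\ref{eq:sM}) failed by an
amount $\delta>0$ at some temperature. Since $s$ is non-increasing, we would have
$d\ln a/d\ln\beta\ge\delta$ at all lower temperatures. This contradicts $a\le1$. The proofs of
(\ref{eq:sM}) and (\ref{eq:main}) are complete.

For $c\ge1$, modular invariance lowers the threshold from $c$ to $(c-1)/12$, by the argument
of Hartman, Keller and Stoica\cite{HKS} (see also \cite{HS}). Fix $\epsilon>0$. Call a Virasoro
primary light if its dimension is below $(c-1)/12+\epsilon$. Let $n_\epsilon$ be the number of
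light primaries of all spins, including the identity. The partition function of the
rectangular torus of modulus $ib$, multiplied by $b^{1/2}\eta(ib)^2$, is a sum
$\sum_if_i(b)$ that is invariant under $b\to1/b$. A primary of dimension $\Delta$ contributes
$$
f_i(b)=b^{1/2}\,e^{-2\pi b\,[\Delta-(c-1)/12]}\,r_i(b)\,,\qquad
(1-e^{-2\pi b})^2\le r_i(b)\le1\,,
$$
where $r_i$ accounts for null vectors. Choose $b>1$ so large that
$b\,e^{-2\pi(b-1/b)\epsilon}\le\frac12(1-e^{-2\pi/b})^2$. Then
$f_i(b)\le\frac12f_i(1/b)$ for every primary that is not light, so
$$
\sum_if_i(1/b)\le2\sum_{\mathrm{light}}f_i(b)\le2\,n_\epsilon\,b^{1/2}e^{\pi b(c-1)/6}\,.
$$
Each primary with $\Delta<c$ contributes to the left side at least a positive amount fixed by
$c$ and $\epsilon$. Its conformal family has at most $c+1$ distinct dimensions below $c$. So
$N$ is at most a multiple of $n_\epsilon$, and (\ref{eq:main}) gives
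\eq
s\ge-K(c,\epsilon)\;n_\epsilon\,\ln(2+1/\Delta_1)
\label{eq:count}
\en
with $K$ depending only on $c$ and $\epsilon$. The case $n_\epsilon=1$ is the gap condition of
\cite{FKS1}, imposed here on all spins.

The absence of multiplicities from (\ref{eq:main}) is useful in rational theories. Suppose all
scaling dimensions are multiples of $1/p$. The sum in (\ref{eq:main}) is then at most
$\int_0^{pc}\ln(4pc/x)\,dx=pc\ln(4e)$, and $\frac54\ln(4e)<3$. Tensor powers of the theory have
the same $p$, while $s$ and $c$ are additive. Applying the bound to high tensor powers removes
the constant term, leaving
\eq
s\ge-(11+3p)\,c\,.
\label{eq:rational}
\en
The linear growth in $c$ cannot be improved. Products of Ising models have $p=8$, and their
fixed boundary condition has $s=-c\ln2$. A diagonal rational theory has a boundary with
$g^2=S_{00}$\cite{Cardy}, so (\ref{eq:rational}) also gives $S_{00}\ge e^{-(22+6p)c}$ for the
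vacuum entry of its modular matrix.

Inequality (\ref{eq:M}) is a statement about the bulk alone. On unit-normalized quasi-primary
fields of dimensions $\Delta,\Delta',\Delta''$, the modulus of $C$ is
$(2/3)^{\Delta+\Delta'+\Delta''}$ times the modulus of the operator product coefficient. Since
$3/(2\rho)<2^{12}$, every such coefficient satisfies
\eq
|C_{\mathcal{O}\mathcal{O}'\mathcal{O}''}|\le
2^{\,60+29c/4+12(\Delta+\Delta'+\Delta'')}\,P^{5/4}\,.
\en

We also obtain the uniform control of the mutual information sought in \cite{Kusuki}. The
function $\mathcal G(x)=e^{2I^{(3)}(x)}$ is a four-point function of twist fields of dimension
$2c/9$. It increases with $x$ by reflection positivity. Crossing symmetry then gives
$\mathcal G(1/2)\le\mathcal G(1-x)\le x^{-4c/9}\mathcal G(x)$ for $x<1/2$. Moreover
$\mathcal G(x)$ is the squared Hilbert--Schmidt norm of a sphere with three holes that shrink
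to points as $x\to0$\cite{CMM,Kusuki}. Fix $x$ so small that the holes fit inside
$\rho^2D_0$ and $\rho^2D_\pm$. By (\ref{eq:anomaly}), the annuli between the holes and these
disks are contractions, up to anomaly factors $e^{\mathrm{const}\cdot c}$. Summing over
eigenstates of $H$ in two of the disks bounds the squared Hilbert--Schmidt norm of the rest of
the surface by $M^2(\mathrm{tr}\,\rho^{2H})^2$. Hence
\eq
I^{(3)}(1/2)\le42+K_0\,c+\frac54\ln P+\ln\mathrm{tr}\,\rho^{2H}\,,
\en
where $K_0$ is a numerical constant. The right side depends only on $c$ and the spectrum.

There is room for improvement in several places. We chose the disks and the function $Q$ for
simplicity, and the constants could be reduced. A bound that counts only spin-zero primaries
would match \cite{FKS1} more closely than (\ref{eq:count}) does. For the gaussian model at
large radius, the right side of (\ref{eq:main}) is linear in the radius while the true minimum
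of $s$ is logarithmic, so dense spectra near zero call for a better treatment.

The main question that remains is whether the number of light fields has to appear at all. It
was expected in \cite{FKS1} that $c$ and $\Delta_1$ alone should bound $g$. We have neither
proved nor disproved this, but there is a heuristic reason to doubt it. Near a conifold point
of a Calabi--Yau sigma model, a wrapped brane has $g\to0$\cite{Strominger}. The bulk theory is
believed to develop a linear dilaton throat\cite{OV,GK}, whose length is of order $\ln(1/g)$
and whose levels accumulate above a nonzero gap. In that picture $c$ and $\Delta_1$ stay
finite and nonzero, while $N$ is of order $\ln(1/g)$. If the picture is right, no bound in
terms of $c$ and $\Delta_1$ exists, and the linear dependence on $N$ in (\ref{eq:main}) is the
best possible.

\end{document}
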